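\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\FFF}{\mathbb F}
\newcommand{\MM}{\mathcal M}
\newcommand{\bb}{\mathsf b}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Constant Rank Spaces of Binary Matrices\\ and Orthogonal Spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every odd $n\ge3$ we construct $(n+1)$-dimensional spaces of $n\times n$ matrices over $\FFF_2$ whose nonzero members all have rank $n-1$. This disproves Boston's conjecture that there are none for $n>8$. The construction comes from projecting orthogonal spreads over $\FFF_4$ from subspaces defined only over $\FFF_2$, and it produces large numbers of inequivalent examples.
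\end{abstract}

\section{Introduction}

A vector space of $m\times n$ matrices over $\FFF_q$, where $m\le n$, has \emph{constant rank} $r$ if each of its nonzero members has rank $r$. For $1\le r\le m$ there is always such a space of dimension $n$, and there is none of dimension greater than $m+n-r$ \cite[Thms.~4 and 6]{DGMS}. Extending work of Beasley and Laffey \cite{BL}, Gow \cite{Go} proved that $n$ is the maximum whenever $q\ge r+1$.

Over $\FFF_2$ the dimension can exceed $n$: Beasley \cite{Be} found a $4$-dimensional space of $3\times3$ matrices of constant rank $2$. Boston \cite{Bo} asked for which $n$ there is an $(n+1)$-dimensional space of $n\times n$ matrices over $\FFF_2$ of constant rank $n-1$. He gave examples with $n\le5$, and \emph{conjectured that there are none for $n>8$}. The spaces of dimension greater than $n$ listed in \cite{Go} all have $n\le 5$.

We will show that the conjecture fails for every odd $n>8$.

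\begin{theorem}\label{Main}
For each odd $n\ge3$, the largest dimension of a space of $n\times n$ matrices over $\FFF_2$ of constant rank $n-1$ is $n+1$.

More generally, let $n+1=k\nu$ with $k,\nu\ge2$, and let $m=n+2-k$. Then the largest dimension of a space of $m\times n$ matrices over $\FFF_2$ of constant rank $m-1$ is $n+1$.
\end{theorem}

The simplest of our examples can be written down at once. If $F=\FFF_{2^{n+1}}$ and $T$ is the trace map from $F$ onto $\FFF_{2^k}$, it consists of the maps
\begin{equation}\label{Explicit}
\{x\in F\mid T(x)\in\FFF_2\}\to F/\FFF_2,\qquad x\mapsto ax+T(ax^2)+\FFF_2\qquad(a\in F).
\end{equation}

The idea behind \eqref{Explicit} is due to Dempwolff and Kantor \cite[Thm.~1.1]{DK}. An \emph{orthogonal spread} of the orthogonal space $V^+(2\nu+2,q)$ is a set of $q^\nu+1$ totally singular $(\nu+1)$-spaces that partition the nonzero singular vectors. For $q=2$ they project such a spread from a point of one member and discard that member. What remains is a set of $2^\nu$ subspaces of dimension $\nu$, any two meeting in a point. Boston's problem calls for twice as many subspaces of a given dimension. We obtain them by starting over a larger field, and projecting from a subspace that is only $\FFF_2$-linear.

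\begin{theorem}\label{Projection}
Let ${\bf O}$ be an orthogonal spread of $V^+(2\nu+2,q)$, where $q=2^k$ and $\nu>1$. Let $Q$ be the quadratic form and $(\cdot,\cdot)$ its bilinear form. Choose $0\ne p\in Y\in{\bf O}$ and $u\in p^\perp$ with $Q(u)=1$, and consider the $\FFF_2$-spaces
$$
S=\{\beta u+\lambda p\mid \beta,\lambda\in\FFF_q,\ \lambda+\beta^2\in\FFF_2\}\ \subseteq\ H=\{v\mid (v,u)=0,\ (v,p)\in\FFF_2\}.
$$
For $X\in{\bf O}$ write $\overline X=((X\cap H)+S)/S$. Then $\overline Y$ has $\FFF_2$-dimension $k\nu-1$. The $q^\nu$ spaces $\overline X$ with $X\ne Y$ are complements to $\overline Y$ in $H/S$, of $\FFF_2$-dimension $k(\nu-1)+1$, and any two of them have exactly one nonzero vector in common.
\end{theorem}

In coordinates this projection becomes an additive operation on symmetric matrices (Theorem~\ref{Algebraic}), similar to the \emph{shadows} of \cite[Sec.~3.3]{DK}. It makes sense for even $\nu$ as well, and it turns every symplectic semifield spread over $\FFF_q$ into a space of constant rank. The desarguesian spread gives \eqref{Explicit}.

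The semifields of Kantor and Williams \cite{KW} give many more examples. Call two spaces $\MM,\MM'$ of square matrices \emph{equivalent} if $\MM'=A\MM B$ or $\MM'=A\MM^tB$ for some invertible $A$ and $B$.

\begin{theorem}\label{Count}
Let $n$ be odd, and suppose that $n+1$ has $\rho\ge2$ odd prime factors, counted with multiplicity. Then there are at least
$$
2^{(n+1)(\rho-1)}/(2n+2)
$$
pairwise inequivalent $(n+1)$-dimensional spaces of $n\times n$ matrices over $\FFF_2$ of constant rank $n-1$.
\end{theorem}

Taking $n+1=2\cdot3^\rho$, we see that the number of these spaces grows faster than any polynomial in $2^n$. Our method does not decide existence for even $n$; see Section~\ref{Remarks}(a).

Operators will act on the right. The symbol $\dim$ always denotes dimension over $\FFF_2$.

\section{Projections and Theorem~\ref{Projection}}

The proof rests on the following observation, which will be used again in Section~\ref{Coordinates}.

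\begin{lemma}\label{Scalar}
For each $z\in\FFF_q$, $q$ even, there is exactly one $c\in\FFF_q^\star$ such that $cz\in\FFF_2$ and $c+c^2z\in\FFF_2$.
\end{lemma}

\begin{proof}
If $z=0$ the conditions state that $c=1$. If $z\ne0$ the first condition states that $c=z^{-1}$, and then $c+c^2z=0$.
\end{proof}

\noindent\emph{Proof of} Theorem~\ref{Projection}.
Since squaring is additive, $S$ is an $\FFF_2$-space of dimension $k+1$. The bilinear form vanishes on $\Lambda=\FFF_qu+\FFF_qp$, so that $S\subseteq H$. The map
$$
\varphi\colon v\mapsto\big((v,u),(v,p)\big)\in\FFF_q^2
$$
is onto, and $H=\varphi^{-1}(0\oplus\FFF_2)$. Hence $\dim H=2k\nu+1$ and $\dim H/S=2k\nu-k$.

We have $Q(\beta u+\lambda p)=\beta^2$, so all singular vectors of $\Lambda$ lie in $Y$. Let $X\in{\bf O}-\{Y\}$. Then $X^\perp\cap\Lambda=X\cap\Lambda=0$. Thus $\varphi$ maps $X$ onto $\FFF_q^2$ and $X\cap S=0$, so that
$$
\dim\overline X=k(\nu+1)-2k+1=k(\nu-1)+1.
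$$
Moreover, $Y\cap H=Y\cap u^\perp$ has dimension $k\nu$ because $u\notin Y=Y^\perp$, while $Y\cap S=\FFF_2p$. Hence $\dim\overline Y=k\nu-1$ and $\dim\overline X+\dim\overline Y=\dim H/S$.

Now let $X'\in{\bf O}-\{X\}$, and let $\pi$ be the projection of the whole space onto $X$ along $X'$. Since $S\subseteq H$,
\begin{equation}\label{Meet}
\overline X\cap\overline{X'}=\{s\pi+S\mid s\in S,\ s\pi\in H\}.
\end{equation}
Both $X$ and $X'$ are totally singular, so that $Q(v)=(v\pi,v)$ for every $v$. It follows that $(u\pi,u)=1$, $(p\pi,p)=0$ and $(u\pi,p)+(p\pi,u)=(u,p)=0$. Put $z=(u\pi,p)=(p\pi,u)$. For $s=\beta u+\lambda p$ we then have
$$
\varphi(s\pi)=(\beta+\lambda z,\ \beta z).
$$
Consequently, $s\in S$ and $s\pi\in H$ if and only if
\begin{equation}\label{Conditions}
\beta=\lambda z,\qquad \lambda z^2\in\FFF_2,\qquad \lambda+\lambda^2z^2\in\FFF_2.
\end{equation}
By Lemma~\ref{Scalar}, applied to $z^2$, exactly one nonzero $s$ satisfies \eqref{Conditions}.

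If $X'\ne Y$, then $s\notin X'$ and hence $0\ne s\pi\in X$. Thus $s\pi\notin S$, and \eqref{Meet} has exactly one nonzero vector. If $X'=Y$, then $p\pi=0$, so that $z=0$ and $s=p$. In this case \eqref{Meet} is $0$, and $H/S=\overline X\oplus\overline Y$.\qed

\begin{remark}
If $q=2$, then $S=\Lambda$ and $H=u^\perp$. The theorem then describes the quotient of a symplectic spread by a point, a standard dual hyperoval (see \cite[Sec.~7]{DK}). For $q>2$ the spaces $\overline X$ have dimension less than $k\nu$, but there are still $2^{k\nu}$ of them. This is the source of the extra dimension in Theorem~\ref{Main}.
\end{remark}

\section{Coordinates and symplectic spread-sets}\label{Coordinates}

In this section $K=\FFF_q$ with $q=2^k$, and $U$ is a $K$-space of $K$-dimension $\nu\ge2$ equipped with a nondegenerate symmetric $K$-bilinear form $\bb$. A \emph{symplectic spread-set} is a set $\Sigma$ of $q^\nu$ self-adjoint $K$-linear operators of $U$, containing $0$, such that the difference of any two distinct members is invertible.

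\subsection{Binary shadows}

Fix $0\ne e\in U$, and let
$$
R=\{x\in U\mid \bb(x,e)\in\FFF_2\}\qquad\mbox{and}\qquad \overline U=U/\FFF_2e.
$$
Then $\dim R=k(\nu-1)+1$ and $\dim\overline U=k\nu-1$.

\begin{definition}\label{Shadow}
The \emph{binary shadow} of a self-adjoint operator $C$ of $U$ is the map
$$
\widehat C\colon R\to\overline U,\qquad x\widehat C=xC+\bb(x,xC)e+\FFF_2e.
$$
\end{definition}

As $C$ is self-adjoint and the characteristic is $2$, the function $x\mapsto\bb(x,xC)$ is additive. Therefore $\widehat C$ is $\FFF_2$-linear. Clearly the map $C\mapsto\widehat C$ is additive.

The same function is used in \cite[Lemma~7.3]{CCKS} and \cite[Sec.~3]{DK} in order to make $C$ skew-symmetric by adding an operator of rank at most $1$. That correction is not additive in $C$, because its image varies with $C$. Here the correction always lies in $Ke$.

\begin{theorem}\label{Algebraic}
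If $C$ is self-adjoint and invertible, then $\dim\ker\widehat C=1$.

Consequently, if $\Sigma$ is an additively closed symplectic spread-set, then $\widehat\Sigma=\{\widehat C\mid C\in\Sigma\}$ is an $\FFF_2$-space of dimension $k\nu$ and of constant rank $k(\nu-1)$.
\end{theorem}

\begin{proof}
If $x\widehat C=0$ then $xC\in Ke$. So we only need to consider the vectors $x=c\,(eC^{-1})$ with $c\in K$. Put $z=\bb(eC^{-1},e)$. Then
$$
\bb(x,e)=cz\qquad\mbox{and}\qquad xC+\bb(x,xC)e=(c+c^2z)e.
$$
Thus $x\in\ker\widehat C$ if and only if $cz\in\FFF_2$ and $c+c^2z\in\FFF_2$. By Lemma~\ref{Scalar} this holds for exactly one $c\ne0$.

It follows that $\widehat C$ has rank $k(\nu-1)>0$ whenever $0\ne C\in\Sigma$. In particular, the additive map $C\mapsto\widehat C$ is injective on $\Sigma$.
\end{proof}

\begin{remark}\label{Degrees}
Let $\Sigma$ be any symplectic spread-set, and let $0\ne x\in R$. The map $C\mapsto xC$ is a bijection $\Sigma\to U$. If $xC=ce$, then $x\widehat C=c(1+\bb(x,e))e+\FFF_2e$. Hence $x\widehat C=0$ for exactly $q$ members $C$ of $\Sigma$ if $\bb(x,e)=1$, and for exactly two members if $\bb(x,e)=0$.
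\end{remark}

\subsection{Binary shadows as projections}

We now identify Definition~\ref{Shadow} with the projection in Theorem~\ref{Projection}. The later proofs do not depend on this identification.

Let $\nu$ be odd and let $\Sigma$ be a symplectic spread-set. We recall its lift to an orthogonal spread (\cite[Sec.~3]{Ka1}, in the notation of \cite[Secs.~3.1 and 3.2]{DK}). One can write $\Sigma=\{C(a)\mid a\in U\}$ in such a way that $\bb(x,xC(a))=\bb(x,a)^2$ for all $x$. Equip $K\oplus U\oplus K\oplus U$ with the quadratic form $Q(\alpha,x,\beta,y)=\alpha\beta+\bb(x,y)$. Then $Y=0\oplus0\oplus K\oplus U$ and the spaces
$$
X_a=\big\{\big(\alpha,\ x,\ \bb(x,a),\ xC(a)+(\alpha+\bb(x,a))a\big)\mid\alpha\in K,\ x\in U\big\}
$$
form an orthogonal spread.

\begin{proposition}
Let $u=(1,0,1,0)$ and $p=(0,0,0,e)$ in Theorem~{\rm\ref{Projection}}. Then $H/S$ can be identified with $R\oplus\overline U$ so that, for each $a\in U$, the space $\overline{X_a}$ is the graph of $\widehat{C(a)}$.
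\end{proposition}

\begin{proof}
Here $H=\{(\beta,x,\beta,y)\mid \beta\in K,\ x\in R,\ y\in U\}$. The $\FFF_2$-linear map
$$
(\beta,x,\beta,y)\mapsto(x,\ y+\beta^2e+\FFF_2e)
$$
sends $H$ onto $R\oplus\overline U$ and has kernel $S$. The vectors of $X_a\cap H$ are the $(\beta,x,\beta,xC(a))$ with $x\in R$ and $\beta=\bb(x,a)$. For these, $\beta^2=\bb(x,xC(a))$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}

The upper bound is a special case of \cite[Thm.~6]{DGMS}. We include the short argument.

\begin{lemma}\label{Upper}
If $m\ge2$, a space $\MM$ of $m\times n$ matrices over $\FFF_2$ of constant rank $m-1$ has dimension at most $n+1$.
\end{lemma}

\begin{proof}
Let $\delta=\dim\MM$. For $0\ne x\in\FFF_2^m$ let $\MM_x=\{M\in\MM\mid xM=0\}$, so that $\dim\MM_x\ge\delta-n$. Each nonzero member of $\MM$ lies in exactly one of the spaces $\MM_x$. Hence
$$
\sum_{x\ne0}|\MM_x|=(2^\delta-1)+(2^m-1).
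$$
If $\delta\ge n+2$, the left side is divisible by $4$ and the right side is not.
\end{proof}

\noindent{\sc Proof of Theorem~\ref{Main}.}
Let $n+1=k\nu$, $U=F=\FFF_{2^{n+1}}$ and $K=\FFF_{2^k}$. Let $\bb(x,y)=T(xy)$, where $T\colon F\to K$ is the trace map. The operators $x\mapsto ax$, $a\in F$, form an additively closed symplectic spread-set. For $e=1$ their binary shadows are the maps \eqref{Explicit}.

Here $\dim R=n+2-k=m$ and $\dim\overline U=n$. By Theorem~\ref{Algebraic} these maps form a space of dimension $n+1$ and constant rank $m-1$. By Lemma~\ref{Upper} no larger dimension is possible. The first assertion of the theorem is the case $k=2$.\qed

\section{Proof of Theorem~\ref{Count}}

\begin{notation}
Let $n$ and $\rho$ be as in Theorem~\ref{Count}. We will need the following:
\begin{itemize}
\item The fields $F=\FFF_{2^d}$, where $d=n+1$, and $K=\FFF_4$, with trace maps $T\colon F\to K$ and $\Tr\colon F\to\FFF_2$.
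\item The form $\bb(x,y)=T(xy)$ on $U=F$ and the vector $e=1$. Since $\FFF_2$ is the kernel of the trace map $\FFF_4\to\FFF_2$, we have $R=\ker\Tr$.
\item A chain of distinct fields $F_0\subset F_1\subset\cdots\subset F_t\subset F$, where $t=\rho-2$, such that $[F:F_0]$ is the odd part of $d$ and $[F:F_t]$ is a product of two primes. Then $K\subseteq F_0$ and $[F:F_t]\ge9$.
\item The trace maps $T_i\colon F\to F_i$.
\item For $\underline c=(c_0,\dots,c_t)\in F^{t+1}$, the additive map $g=g_{\underline c}\colon F\to F_t$ given by $g(x)=\sum_{i=0}^tT_i(c_ix)$.
\end{itemize}
\end{notation}

\begin{example}[\cite{KW}]\label{KW}
For $a\in F$ define the $K$-linear operator $C(a)$ by
$$
xC(a)=a^2x+\sum_{i=0}^t\big(T_i(c_ix)a+T_i(ax)c_i\big),
$$
and let $\Sigma_{\underline c}=\{C(a)\mid a\in F\}$. In the terminology of \cite[Secs.~3.3 and 4]{DK}, this set arises from the desarguesian spread-set by repeated twisting.
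\end{example}

The next lemma is known \cite{KW,Ka2}. We give a proof because we will need formula \eqref{Commutative}.

\begin{lemma}\label{IsSpread}
$\Sigma_{\underline c}$ is an additively closed symplectic spread-set. Moreover,
\begin{equation}\label{Commutative}
\Tr\big(y\cdot xC(a)\big)=\Tr\big(a(x\circ y)\big),\quad\mbox{where}\quad x\circ y=\sqrt{xy}+g(x)y+g(y)x.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{Commutative} follows from the identities $\Tr(a^2xy)=\Tr(a\sqrt{xy})$ and $\Tr(c_iy\,T_i(ax))=\Tr(ax\,T_i(c_iy))$. It shows that $\Tr(y\cdot xC(a))$ is symmetric in $x$ and $y$. Replacing $y$ by its $K$-multiples, we see that $C(a)$ is self-adjoint with respect to $\bb$. Clearly $C(a)$ is additive in $a$.

Suppose that $x\circ y=0$ with $x,y\ne0$, and put $z=y/x$. Then the equation
$$
\sqrt z=\sum_{i=0}^j\big(T_i(c_ix)z+T_i(c_iy)\big)
$$
holds for $j=t$. If it holds for some $j\ge0$, then $\sqrt z$ is a root of a nonzero polynomial of degree at most $2$ over $F_j$. Since $[F:F_j]$ is odd, $z\in F_j$. Then $T_j(c_jy)=zT_j(c_jx)$, so the equation also holds for $j-1$. We arrive at $\sqrt z=0$, a contradiction.

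Hence $y\mapsto x\circ y$ is bijective whenever $x\ne0$. By \eqref{Commutative}, if $x\ne0$ and $xC(a)=0$ then $a=0$.
\end{proof}

By Theorem~\ref{Algebraic}, $\widehat\Sigma_{\underline c}$ is an $(n+1)$-dimensional space of maps $R\to F/\FFF_2$ of constant rank $n-1$. The form $\Tr(xy)$ identifies $R$ with the dual of $F/\FFF_2$, so we can view these maps as bilinear forms on $R\times R$.

Let $x,y\in R$. Since $T(y)\in\FFF_2$ and $x\circ x=x$, we have
$$
\Tr\big(y\,\bb(x,xC(a))\big)=T(y)\Tr\big(x\cdot xC(a)\big)=T(y)\Tr(ax).
$$
Thus $\widehat\Sigma_{\underline c}$ becomes the space $\MM_{\underline c}$ of all forms
\begin{equation}\label{Forms}
f_a(x,y)=\Tr\big(a(x*y)\big),\quad a\in F,\quad\mbox{where}\quad x*y=\sqrt{xy}+g(x)y+h(y)x
\end{equation}
and $h=g+T$. The idea is that $x*y=\sqrt{xy}$ on a pair of large subspaces, and that this is enough to control all equivalences.

\begin{proposition}\label{Rigid}
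Let $g,h,g',h'\colon R\to F_t$ be additive. Define products $*$ and $*'$ from $R\times R$ to $F$ as in \eqref{Forms}, using $g,h$ and $g',h'$, respectively. Suppose that $A,B\in{\rm GL}_{\FFF_2}(R)$ and $D\in{\rm GL}_{\FFF_2}(F)$ satisfy
\begin{equation}\label{Isotopy}
(x*y)D=(xA)*'(yB)\qquad\mbox{for all }x,y\in R.
\end{equation}
Then there is some $\theta\in{\rm Aut}(F)$ such that $g'(x^\theta)=g(x)^\theta$ for all $x\in R$.
\end{proposition}

\begin{proof}
Let $s=\dim F_t$ and $\ell=2s+1$. Since $d\ge9s$ and $s\ge2$, we have $3\ell<d$. The subspaces
$$
X=\{x\in R\mid g(x)=g'(xA)=0\}\quad\mbox{and}\quad Y=\{y\in R\mid h(y)=h'(yB)=0\}
$$
have codimension at most $\ell$ in $F$. By \eqref{Isotopy},
\begin{equation}\label{Multiplicative}
(\sqrt{xy}\,)D=\sqrt{xA\cdot yB}\qquad\mbox{for all }x\in X,\ y\in Y.
\end{equation}

For $v\in F$ let $X_v=\{x\in X\mid vx\in X\}$, and define $Y_v$ similarly. These spaces are nonzero because $2\ell<d$. If $0\ne x\in X_v$ and $0\ne y\in Y_v$, then \eqref{Multiplicative} gives $(vx)A\cdot yB=xA\cdot(vy)B$. Hence
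$$
v^\theta:=\frac{(vx)A}{xA}=\frac{(vy)B}{yB}
$$
depends on neither $x$ nor $y$.

Since $3\ell<d$, any two of the spaces $X_v$ have a nonzero vector in common. A nonzero vector in $X_v\cap X_w$ shows that $(v+w)^\theta=v^\theta+w^\theta$. For $w\ne0$, a nonzero vector $x\in X_w\cap X_{vw}$ satisfies $wx\in X_v$, and shows that $(vw)^\theta=v^\theta w^\theta$. As $1^\theta=1$, we have $\theta\in{\rm Aut}(F)$.

Writing each vector of $X$ as a multiple of a fixed nonzero one, and similarly for $Y$, we obtain $\alpha,\beta\in F^\star$ such that $xA=\alpha x^\theta$ on $X$ and $yB=\beta y^\theta$ on $Y$. The products $xy$ with $x\in X$ and $y\in Y$ span $F$. Otherwise some $\lambda\ne0$ would make $\lambda X$ orthogonal to $Y$ with respect to the form $\Tr(xy)$, whereas $\dim X+\dim Y>d$. Therefore \eqref{Multiplicative} yields $wD=\sqrt{\alpha\beta}\,w^\theta$ for all $w\in F$.

Now fix any $x\in R$. For $y\in Y$, equation \eqref{Isotopy} states that
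$$
\Big(\sqrt{\alpha\beta x^\theta}+\sqrt{\beta\cdot xA}\,\Big)\sqrt{y^\theta}
=\Big(\sqrt{\alpha\beta}\,g(x)^\theta+\beta g'(xA)\Big)y^\theta.
$$
Since $Y$ has more than one nonzero vector, both coefficients vanish. Thus
$$
xA=\alpha x^\theta\qquad\mbox{and}\qquad \beta g'(xA)=\sqrt{\alpha\beta}\,g(x)^\theta\qquad\mbox{for all }x\in R.
$$
Since $RA=R=R^\theta$, we have $\alpha R=R$. As $R=\ker\Tr$, this forces $\alpha=1$. Interchanging the roles of the two variables gives $\beta=1$, and the proposition follows.
\end{proof}

\begin{lemma}\label{Distinct}
The restriction of $g_{\underline c}$ to $R$ determines $\underline c$.
\end{lemma}

\begin{proof}
Since $g_{\underline c}$ is additive in $\underline c$, it suffices to show that it does not vanish on $R$ when $\underline c\ne0$. Let $j$ be the largest index with $c_j\ne0$, and put $F_{-1}=0$. Then $g_{\underline c}$ induces a surjection $F\to F_j/F_{j-1}$. This quotient has dimension at least $2$, whereas $R$ is a hyperplane of $F$.
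\end{proof}

\noindent{\sc Proof of Theorem~\ref{Count}.}
Fix $\underline c$, and suppose that $\MM_{\underline c'}$ is equivalent to $\MM_{\underline c}$. We use primes for the objects associated with $\underline c'$.

First assume that the equivalence does not involve transposition. Then there are $A,B\in{\rm GL}_{\FFF_2}(R)$ and an additive bijection $a\mapsto a'$ of $F$ such that
$$
\Tr\big(a(x*y)\big)=\Tr\big(a'((xA)*'(yB))\big)\qquad\mbox{for all }a\in F,\ x,y\in R.
$$
Hence \eqref{Isotopy} holds, where $D$ is the inverse of the adjoint of $a\mapsto a'$. By Proposition~\ref{Rigid} there are at most $d$ possibilities for $g'|_R$.

Transposing $\MM_{\underline c'}$ interchanges $g'$ and $h'$. So if the equivalence involves transposition, there are at most $d$ possibilities for $h'|_R$, and hence for $g'|_R=(h'+T)|_R$.

By Lemma~\ref{Distinct} there are at most $2d$ possibilities for $\underline c'$. Since there are $2^{d(t+1)}=2^{d(\rho-1)}$ sequences in all, we obtain at least $2^{d(\rho-1)}/(2d)$ equivalence classes.\qed

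\section{Concluding remarks}\label{Remarks}

(a) For even $n$ the largest dimension of a space of $n\times n$ binary matrices of constant rank $n-1$ is $n$ or $n+1$. The value $n+1$ occurs for $n=4$ \cite{Bo}. We have not decided whether it occurs for larger even $n$, and spaces of the shape \eqref{Forms} cannot provide examples. Each form there can be written as $\sigma(x,y)+\sigma(x,x)\tau(y)$, where $\sigma$ is symmetric and $\tau$ is a fixed linear functional. Any $(n+1)$-dimensional space of symmetric forms on $\FFF_2^n$ contains a nonzero alternating form $\sigma$. For this $\sigma$ the second term vanishes and the rank is even, so $n$ must be odd.

\medskip
(b) Adding zero rows to the matrices in Theorem~\ref{Main} produces $(n+1)$-dimensional spaces of $n\times n$ binary matrices of constant rank $n+1-k$, for every divisor $k$ of $n+1$ with $1<k<n+1$. We have no example over a field $\FFF_q$ with $q>2$. By \cite{Go}, such an example would need to have rank at least $q$.

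\medskip
(c) Theorem~\ref{Algebraic} also applies to the differences in a spread-set $\Sigma$ that is not additively closed. For $k=2$ the graphs of the maps in $\widehat\Sigma$ are $2^{n+1}$ subspaces of dimension $n$ in $\FFF_2^{2n}$, any two meeting in a point. By Remark~\ref{Degrees} no point lies in all of them. Etzion and Raviv \cite{ER} record a conjecture, attributed to Deza, that such a family has at most $2^{n+1}-1$ members, and they give a counterexample for $n=3$. Our families lie in a space of the smallest dimension in which this number can be exceeded. Indeed, a family in $\FFF_2^{2n-1}$ is dual to a partial spread of $(n-1)$-spaces, and so has at most $2^n+2$ members.

\end{document}
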